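\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\SP}{{\mathcal S}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\enorm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Blichfeldt-type inequality]{A short proof of the Blichfeldt-type inequality for the surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk and Wills showed that a convex body $K$ whose integral points affinely span $\R^n$ satisfies $\#(K\cap\Z^n)<\vol(K)+((\sqrt n+1)/2)\,(n-1)!\,\F(K)$, where $\F(K)$ is the surface area. We give a short elementary proof, in which a count of residue classes is averaged over the translation vectors in a unit cube.

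A different choice of one lattice vector in this proof removes the factor $(\sqrt n+1)/2$ in all dimensions, as Henk and Wills conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 2$ and $\Kn$ stands for the family of compact convex subsets of $\R^n$. The volume and the surface area of $K\in\Kn$ are written $\vol(K)$ and $\F(K)$, and $\LE(K)=\#(K\cap\Z^n)$ counts its lattice points. We use $x\cdot y$ for the inner product, $\enorm{x}$ for the Euclidean norm, $|x|_1$ for the $l_1$-norm, and $e_1,\dots,e_n$ for the standard basis.

Two classical estimates compare $\LE(K)$ with the volume. Bokowski, Hadwiger and Wills \cite{BHW} proved $\LE(K)>\vol(K)-\frac12\F(K)$, and Blichfeldt \cite{Bli21} proved
\begin{equation}
 \LE(K)\leq n!\,\vol(K)+n
\label{eq:blichfeldt}
\end{equation}
under the assumption that $K\cap\Z^n$ has affine dimension $n$. For later bounds of this kind see \cite{Henze} on symmetric bodies and \cite{WangXue} on successive minima. Henk and Wills \cite[Theorem 1.1]{HW} found that the coefficient $n!$ in \eqref{eq:blichfeldt} drops to $1$ if a surface area term is allowed. The purpose of this note is a simpler proof of their result.

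\begin{theorem}[Henk and Wills]
If $K\in\Kn$ and $\dim(K\cap\Z^n)=n$, then
\begin{equation*}
 \LE(K)<\vol(K)+\frac{\sqrt n+1}{2}\,(n-1)!\,\F(K).
\end{equation*}
\label{thm:main}
\end{theorem}

They conjectured that the factor $(\sqrt n+1)/2$ is unnecessary. They confirmed this for $n=2$ by Pick's identity, and for $n=3$ by results of Overhagen \cite{Overhagen} and of McMullen and Wills \cite{McMW}. With a few more lines our proof gives the conjecture in every dimension. We know of no earlier proof for $n\geq4$.

\begin{theorem}
If $K\in\Kn$ and $\dim(K\cap\Z^n)=n$, then
\begin{equation*}
 \LE(K)<\vol(K)+(n-1)!\,\F(K).
\end{equation*}
\label{thm:sharp}
\end{theorem}

As observed in \cite{HW}, no factor $c<1$ independent of $n$ can be put in front of $(n-1)!\,\F(K)$. Indeed, $\conv\{0,e_1,\dots,e_n\}$ has $n+1$ lattice points, volume $1/n!$ and surface area $(n+\sqrt n)/(n-1)!$.

Both theorems rest on one lemma. Let $S\subset\R^n$ be an $(n-1)$-dimensional simplex with vertices $v_0,\dots,v_{n-1}\in\Z^n$. Up to sign, the identity
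\begin{equation*}
 w_S\cdot x=\pm\det(v_1-v_0,\dots,v_{n-1}-v_0,x),\qquad x\in\R^n,
\end{equation*}
defines a normal vector $w_S$ of $S$. It is a non-zero integral vector of length $\enorm{w_S}=(n-1)!\,\vol_{n-1}(S)$. Let $C=(-\frac12,\frac12)^n$. For $t\in C$ let $N(S,t)$ be the number of lattice points, other than the vertices of $S$, in the prism
\begin{equation*}
 S-[0,1]\,t=\{x-s\,t : x\in S,\ 0\leq s\leq 1\}.
\end{equation*}

\begin{lemma}
If $t\in C$ and $b\in\Z^n$ satisfy $0<w_S\cdot t<w_S\cdot b$, then
\begin{equation*}
 N(S,t)\leq w_S\cdot b-1.
\end{equation*}
\label{lem:prism}
\end{lemma}

Several ingredients come from \cite{HW}: the unit cubes around the lattice points, the use of prisms over the boundary, the count by the index of a sublattice, and the double counting of vertices. Averaging over translates goes back to Blichfeldt \cite{Bli14}. The difference lies in the choice of the prisms. Those of \cite{HW} are orthogonal to the facets and are cut into lattice layers. The layers are estimated with the help of primitive normal vectors, the determinants of the facet lattices, inequality \eqref{eq:blichfeldt}, and a refinement of \eqref{eq:blichfeldt} for non-lattice translates. Here all prisms have a common direction $t$, over which we average. Each prism is counted in one step, and none of these four tools is needed.

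Section 2 contains the complete proof of Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is derived in Section 3, and Section 4 records what the argument gives for other lattices.

\section{Proof of Lemma \ref{lem:prism} and Theorem \ref{thm:main}}

Recall that $n$ linearly independent integral vectors generate a sublattice of $\Z^n$ whose index is the absolute value of their determinant (see, e.g., \cite{GL}).

\begin{proof}[Proof of Lemma \ref{lem:prism}]
The lattice $L$ generated by $v_1-v_0,\dots,v_{n-1}-v_0$ and $b$ has index $w_S\cdot b$ in $\Z^n$. Suppose that two distinct lattice points $z=x-s\,t$ and $z'=x'-s'\,t$ of the prism, with $x,x'\in S$ and $s,s'\in[0,1]$, are congruent modulo $L$. We show that both are vertices of $S$.

The number $w_S\cdot(z-z')=(s'-s)\,w_S\cdot t$ is an integral multiple of $w_S\cdot b$ and has smaller absolute value, so it is $0$. Hence $s=s'$, and $x-x'=z-z'$ is a non-zero integral combination of the $v_i-v_0$. The barycentric coordinates of $x$ and $x'$ thus differ by integers, not all zero. As these coordinates lie in $[0,1]$, both $x$ and $x'$ are vertices. Then $s\,t=x-z\in C\cap\Z^n=\{0\}$, so $z=x$ and $z'=x'$.

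Consequently $v_0$ and the $N(S,t)$ points to be counted lie in pairwise different residue classes modulo $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Volume and surface area are monotone on $\Kn$, so we may replace $K$ by the $n$-dimensional polytope $P=\conv(K\cap\Z^n)$. Triangulate each facet of $P$ without new vertices. Let $\SP$ be the set of all resulting $(n-1)$-simplices, and let each $w_S$ point outwards. Then
\begin{equation}
 \sum_{S\in\SP}\enorm{w_S}=(n-1)!\,\F(P).
\label{eq:area}
\end{equation}
A vertex of $P$ lies in at least $n$ facets and so is a vertex of at least $n$ of the simplices, while each simplex has $n$ vertices. Hence $P$ has at most $\#\SP$ vertices.

Let $Z$ be the set of the remaining lattice points of $P$. The cubes $z+C$, $z\in\Z^n$, are disjoint, and those centred at vertices meet $P$ in positive volume. Therefore
\begin{equation*}
 \vol(P)>\sum_{z\in Z}\vol\bigl(P\cap(z+C)\bigr)
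 =\#Z-\int_C\#\{z\in Z: z+t\notin P\}\,dt.
\end{equation*}
If $z\in Z$ and $z+t\notin P$, then the segment from $z$ to $z+t$ leaves $P$ through some $S\in\SP$ with $w_S\cdot t>0$, and so $z$ is counted by $N(S,t)$. Put $C_S=\{t\in C: w_S\cdot t>0\}$, a set of volume $\frac12$. Adding the vertices of $P$, we arrive at
\begin{equation}
 \LE(P)<\vol(P)+\sum_{S\in\SP}\Bigl(1+\int_{C_S}N(S,t)\,dt\Bigr).
\label{eq:average}
\end{equation}

Now apply Lemma \ref{lem:prism} with $b$ the vector of signs of the coordinates of $w_S$. We have $w_S\cdot b=|w_S|_1>w_S\cdot t$ for all $t\in C$, and so
\begin{equation}
 1+\int_{C_S}N(S,t)\,dt\leq\frac{|w_S|_1+1}{2}\leq\frac{\sqrt n+1}{2}\,\enorm{w_S},
\label{eq:sign}
\end{equation}
because $|w_S|_1\leq\sqrt n\,\enorm{w_S}$ and $\enorm{w_S}\geq1$. Summing over $\SP$ and using \eqref{eq:area} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

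The factor $\sqrt n$ entered only because a single vector $b$ had to serve for all $t$. We now let $b$ depend on $t$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $P$ and $\SP$ be as before, fix $S\in\SP$ and write $w=w_S$. By \eqref{eq:area} and \eqref{eq:average} it is enough to show
\begin{equation*}
 1+\int_{C_S}N(S,t)\,dt\leq\enorm{w}.
\end{equation*}
If $\enorm{w}=1$, then $|w|_1=1$ and this is the first inequality in \eqref{eq:sign}. Since $w$ is integral, we may therefore assume $\enorm{w}\geq\sqrt2$.

Choose $j$ with $w\cdot e_j\neq0$. For every $t\in C_S$ some integral multiple $b$ of $e_j$ satisfies $w\cdot t<w\cdot b\leq w\cdot t+|w\cdot e_j|$, and Lemma \ref{lem:prism} yields
\begin{equation*}
 N(S,t)\leq w\cdot t+\enorm{w}-1.
\end{equation*}
By symmetry and the Cauchy--Schwarz inequality,
\begin{equation*}
 \int_{C_S}w\cdot t\,dt=\frac12\int_C|w\cdot t|\,dt
 \leq\frac12\Bigl(\int_C(w\cdot t)^2\,dt\Bigr)^{1/2}=\frac{\enorm{w}}{2\sqrt{12}}.
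\end{equation*}
As $1/\sqrt2<0.71$ and $1/\sqrt{12}<0.29$, we conclude that
\begin{equation*}
 1+\int_{C_S}N(S,t)\,dt
 \leq\frac12\Bigl(1+\frac{\enorm{w}}{\sqrt{12}}+\enorm{w}\Bigr)
 \leq\frac{\enorm{w}}{2}\Bigl(\frac1{\sqrt2}+\frac1{\sqrt{12}}+1\Bigr)<\enorm{w}.
 \qedhere
\end{equation*}
\end{proof}

\section{Arbitrary lattices}

For a lattice $\Lambda\subset\R^n$ of rank $n$ let $\mu(\Lambda)$ be its covering radius, $\lambda_1(\Lambda^\star)$ the length of a shortest non-zero vector of its polar lattice $\Lambda^\star$, and $\det\Lambda_{n-1}$ the least determinant of a sublattice of rank $n-1$. Then $\det\Lambda_{n-1}=\lambda_1(\Lambda^\star)\det\Lambda$ (see \cite[Proposition 1.2.9]{Martinet}). The next statement is \cite[Theorem 4.1]{HW} with the term $\mu(\Lambda)\lambda_1(\Lambda^\star)$ halved. As in \cite{HW}, the Dirichlet--Voronoi cell takes the place of the cube.

\begin{theorem}
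If $K\in\Kn$ and $\dim(K\cap\Lambda)=n$, then
\begin{equation*}
 \#(K\cap\Lambda)<\frac{\vol(K)}{\det\Lambda}
 +\Bigl(\frac{\mu(\Lambda)\lambda_1(\Lambda^\star)}{2}+1\Bigr)\,(n-1)!\,\frac{\F(K)}{\det\Lambda_{n-1}}.
\end{equation*}
\label{thm:general}
\end{theorem}

\begin{proof}
After scaling $K$ and $\Lambda$ we may assume $\det\Lambda=1$. Let $C$ now be the interior of the Dirichlet--Voronoi cell of $\Lambda$. It is open, convex, $0$-symmetric and of volume $1$, its translates by $\Lambda$ are disjoint, and $\enorm{t}\leq\mu(\Lambda)$ for $t\in C$. So Lemma \ref{lem:prism}, \eqref{eq:area} and \eqref{eq:average} hold, with the same proofs, for $\Lambda$ in place of $\Z^n$.

For $S\in\SP$ the numbers $w_S\cdot b$, $b\in\Lambda$, form a group $m\Z$ with an integer $m\geq1$. Since $w_S/m\in\Lambda^\star$, we have $m\leq\enorm{w_S}/\lambda_1(\Lambda^\star)$. For $t\in C_S$ we choose $b\in\Lambda$ with $w_S\cdot t<w_S\cdot b\leq w_S\cdot t+m$ and obtain $N(S,t)\leq\mu(\Lambda)\enorm{w_S}+m-1$. Thus
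\begin{equation*}
 1+\int_{C_S}N(S,t)\,dt\leq\frac{\mu(\Lambda)\enorm{w_S}+m+1}{2}
 \leq\Bigl(\frac{\mu(\Lambda)\lambda_1(\Lambda^\star)}{2}+1\Bigr)\frac{\enorm{w_S}}{\lambda_1(\Lambda^\star)},
\end{equation*}
and it remains to sum over $\SP$.
\end{proof}

Henk and Wills also conjectured that the factor in parentheses can be replaced by $1$ for every lattice \cite[Conjecture 1.1]{HW}. Theorem \ref{thm:sharp} is the case $\Lambda=\Z^n$; the general case is not settled here.

\end{document}
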